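\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=3.0cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{Short proofs of two conjectures\\ on generalized Fibonacci cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_d(f)$ be the subgraph of the $d$-cube induced by the strings that avoid the factor $f$, and let $B(f)$ be the least $d$, if there is one, for which this subgraph is not isometric. Wei and Zhang proved that critical words for $Q_{B(f)}(f)$ differ in two or three positions. They deduced two conjectures of Ili\'c, Klav\v{z}ar and Rho: $B(f)<2|f|$, and $Q_d(ff)$ is isometric whenever $Q_d(f)$ is. We give a short, self-contained proof of all three statements. The first comes from a smallest shift between two copies of $f$, the second from a largest one, and the third from a parity count.
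\end{abstract}

\section{Introduction}

The Fibonacci cube, proposed by Hsu \cite{hsu} as an interconnection topology, is the subgraph of the hypercube $Q_d$ induced by the strings that avoid $11$; its theory is surveyed in \cite{survey}. Ili\'c, Klav\v{z}ar and Rho \cite{ikr1} replaced $11$ by an arbitrary nonempty binary string $f$. The strings of length $d$ that do not have $f$ as a factor (a block of consecutive bits) induce the \emph{generalized Fibonacci cube} $Q_d(f)$.

We write $Q_d(f)\hookrightarrow Q_d$ when distances in $Q_d(f)$ agree with those in $Q_d$. The string $f$ is \emph{good} if this holds in every dimension. Otherwise $f$ is \emph{bad}, and the first dimension in which it fails is the \emph{index} $B(f)$. Two conjectures were made about these notions.

\begin{conjecture}[\cite{ikr2}]\label{c1}
Every bad string $f$ satisfies $B(f)<2|f|$.
\end{conjecture}

\begin{conjecture}[\cite{ikr1}]\label{c2}
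For all $f$ and $d$, $Q_d(f)\hookrightarrow Q_d$ implies $Q_d(ff)\hookrightarrow Q_d$.
\end{conjecture}

Wei and Zhang \cite{wz} proved both. Their main theorem says that $p$-critical words for $Q_{B(f)}(f)$, defined in Section 2, have $p=2$ or $p=3$. It is proved by a long analysis of the relative positions of copies of $f$. A second case analysis, supported by periodicity lemmas, then deals with $ff$.

A related line of work concerns \emph{2-error overlaps}, that is, a prefix and a suffix of $f$ of equal length at Hamming distance two. Klav\v{z}ar and Shpectorov \cite{ks} showed that every bad string has one. The converse is due to Wei \cite{wei} and Wei, Yang and Zhu \cite{wyz}. Anselmo, Flores and Madonia \cite{afm1,afm2} extended this characterization to larger alphabets, and bounded and computed the index there.

Our aim is a short proof of the theorem of Wei and Zhang and of both conjectures. The characterization is reproved along the way, and no earlier result is assumed. Several ingredients are borrowed. Lemma \ref{link} is the argument of \cite{ks}. The alternative in Lemma \ref{two}, the two kinds of critical words, and the idea of passing from an exceptional overlap to another overlap go back to \cite{wz,wei,wyz}; see \cite[Section 5]{acf} for an account of these constructions. The decomposition (\ref{dec}) appears in \cite{wz}, and the parity fact used for $ff$ is the binary form of an observation of Shallit \cite{sh}.

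The simplification lies in how these ingredients are proved and combined. We work with sets of mismatches. One inclusion between such sets handles both candidate words of an overlap at once, and shows that an overlap is exceptional only if half its shift produces exactly one mismatch. That mismatch determines where a copy of $f$ can occur, which reduces the exceptional case to the string $0^a1^b$. Two extremal choices then replace the analysis of positions, and a counting identity replaces the analysis of $ff$.

Section 2 contains the notation and four lemmas. Section 3 proves that $p\in\{2,3\}$. Section 4, which does not depend on Section 3, proves the two conjectures.

\section{Preliminaries}

Throughout, $f=f_1\cdots f_n$, and a string is \emph{free} if it has no factor $f$. We write $w+e_k$ for $w$ with its $k$th bit flipped, and $[x,y]$ for an interval of integers. Reversing or complementing $f$, together with all other strings, preserves every property that we prove.

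Let $\alpha,\beta$ be free strings of length $d$, and let $D$ be the set of positions where they differ. They are \emph{$p$-critical words} for $Q_d(f)$ \cite{ikr1} if $|D|=p\ge2$ and, possibly after exchanging $\alpha$ and $\beta$, no string $\alpha+e_k$ with $k\in D$ is free. We always name them so that no exchange is needed. The first lemma is standard \cite{ikr1,ks,wz}.

\begin{lemma}\label{crit}
$Q_d(f)\not\hookrightarrow Q_d$ if and only if $Q_d(f)$ has critical words. If $Q_d(f)$ has $p$-critical words, then so does $Q_{d'}(f)$ for every $d'>d$.
\end{lemma}

\begin{proof}
If $\alpha,\beta$ are critical, every shortest $\alpha,\beta$-path of $Q_d$ leaves $Q_d(f)$ at its first step. If there are no critical words, then from any free string we can take a step towards any other free string of the same length and remain free. Repeating this gives a shortest path of $Q_d$ inside $Q_d(f)$. For the last assertion, prefix both words with $d'-d$ bits equal to $1-f_1$.
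\end{proof}

The \emph{copy of $f$ at offset $u$} places the bit $f_{x-u}$ at each position $x$ of the \emph{window} $[u+1,u+n]$. For a string $w$ and $r\ge0$, put
\[
M_r(w)=\{x:\ r<x\le |w|,\ w_x\ne w_{x-r}\},\qquad M_r=M_r(f).
\]
Thus the copies at offsets $u$ and $u+r$ disagree exactly on $u+M_r$. We call $r$ a \emph{2-error shift} of $f$ if $|M_r|=2$. In that case $1\le r\le n-2$.

Given critical words $\alpha,\beta$, choose for each $k\in D$ a window $W_k$ on which $\alpha+e_k$ is a copy of $f$. Since $\alpha$ is free, $k\in W_k$, and $\alpha$ differs from this copy exactly at $k$. In particular, these windows have distinct offsets. Since $\beta$ is free, $W_k$ contains a second element of $D$.

Distinct $i,j\in D$ are \emph{linked} if both lie in $W_i\cap W_j$. Their \emph{shift} is the distance between the offsets of $W_i$ and $W_j$. The two copies then disagree exactly at $i$ and $j$, so this is a 2-error shift.

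\begin{lemma}\label{link}
Any critical words have a linked pair.
\end{lemma}

\begin{proof}
Each $W_k$ is an interval, so it contains the predecessor or the successor of $k$ in $D$. Let $j$ be the least element of $D$ whose window contains its predecessor; there is one, since $\max D$ has this property. Call that predecessor $i$. By minimality $W_i$ contains the successor of $i$, which is $j$.
\end{proof}

A 2-error shift $r$ is \emph{special} if $r=2s$ and $|M_s|=1$.

\begin{lemma}\label{two}
If a 2-error shift $r$ is not special, then $Q_{n+r}(f)$ has 2-critical words.
\end{lemma}

\begin{proof}
Let $M_r=\{i,j\}$, in either order. The copies at offsets $0$ and $r$ disagree exactly at $i$ and $j$. So there is a string $\alpha$ of length $n+r$ that differs from the first copy exactly at $i$ and from the second exactly at $j$. The string $\beta=\alpha+e_i+e_j$ has the same description with $i$ and $j$ exchanged. Both $\alpha+e_i$ and $\alpha+e_j$ contain $f$, so it suffices to show that $\alpha$ and $\beta$ are free. By symmetry we need only consider $\alpha$.

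Suppose that $\alpha$ contains a copy at offset $s$. Then $0<s<r$; put $t=r-s$. The window of this copy contains $[r+1,n]$, and hence $i$ and $j$. Comparing it with the other two copies gives
\[
M_s=\{i\},\qquad M_t=\{j-s\}.
\]
If $x\in M_r$, then $f_{x-t}$ differs from $f_x$ or from $f_{x-r}$, that is, $x\in M_t$ or $x-t\in M_s$. Hence
\[
\{i,j\}\subseteq\{j-s,\ i+t\}.
\]
This forces $i=j-s$ and $j=i+t$. So $s=t$ and $r$ is special, a contradiction.
\end{proof}

Now let $2s$ be special, with $M_s=\{i\}$, and complement if necessary so that $f_i=1$. Then $f$ is constant on each residue class of positions modulo $s$, except the class of $i$. Along that class it reads $0^a1^b$, with the first $1$ at position $i$. Since $|M_{2s}|=2$, we have
\[
a,b\ge2,\qquad M_{2s}=\{i,i+s\},\qquad 2s<i\le n-s.
\]
In particular $3s<n$. Also, $a=2$ if and only if $i\le3s$. The constant classes supply a string $\mu$ of length $s-1$, a suffix $\rho$ of $\mu$ and a prefix $\sigma$ of $\mu$ such that
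\begin{equation}\label{dec}
f=\st{0^a1^b},\qquad\text{where}\quad \st{z_1z_2\cdots z_m}=\rho\,z_1\,\mu\,z_2\,\mu\cdots\mu\,z_m\,\sigma .
\end{equation}

\begin{lemma}\label{three}
With this notation, $\st z$ contains $f$ if and only if $z$ contains $0^a1^b$. If $a=2$, then $Q_{n+3s}(f)$ has 3-critical words.
\end{lemma}

\begin{proof}
If $z$ contains $0^a1^b$, then $\st z$ contains $f$ by (\ref{dec}). Conversely, if $\st z$ contains a copy at offset $u$, then $u+i\in M_s(\st z)$. All elements of this set are congruent to $i$ modulo $s$. So $s$ divides $u$, and the bits $0^a1^b$ of the copy fall on consecutive bits of $z$.

Let $a=2$. The strings $00\,101\,1^b$ and $00\,010\,1^b$ avoid $0011$. Flipping in the first one any of the three bits where they differ gives $00\,001\,1^b$, $00\,111\,1^b$ or $00\,100\,1^b$, and each of these contains $001^b$. Hence $\st{00\,101\,1^b}$ and $\st{00\,010\,1^b}$ are 3-critical words of length $n+3s$.
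\end{proof}

\section{Critical words of minimum length}

In this section we prove the main theorem of \cite{wz}.

\begin{theorem}\label{main}
Let $f$ be bad. If $\alpha,\beta$ are $p$-critical words for $Q_{B(f)}(f)$, then $p\in\{2,3\}$.
\end{theorem}

\begin{proof}
Assume $p\ge3$. By Lemma \ref{crit}, there are no critical words shorter than $\alpha,\beta$. By Lemma \ref{link} we can choose a linked pair $i<j$ whose shift $r$ is \emph{smallest}. Translate the numbering of positions so that $W_i$ and $W_j$ have offsets $0$ and $r$, in some order. Then $M_r=\{i,j\}$. Call the other $p-2$ windows \emph{extra}.

\step1 \emph{No extra window has its offset in $[0,r]$, and $r$ is special.}

Such a window $W_k$ would have offset strictly between $0$ and $r$, so $W_i\cap W_j\subseteq W_k\subseteq W_i\cup W_j$. Then $k$ would be linked to $i$ or to $j$ with a shift smaller than $r$. Since there is an extra window, it follows that $B(f)>n+r$. By Lemma \ref{two}, $r=2s$ is special.

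\step2 \emph{Some extra window contains $i$ or $j$.}

Suppose not. As $j-i<n$, each extra window lies wholly to the left of $i$ or wholly to the right of $j$. By symmetry, assume that one lies to the right of $j$. Delete all positions up to and including $j$ from $\alpha$ and $\beta$. The resulting strings are free, and they differ exactly at those $k\in D$ with $k>j$. There are at least two such $k$, and all their windows survive. So we have shorter critical words, a contradiction.

\smallskip
By Step 1, after reversing all strings if necessary, the window found in Step 2 has offset greater than $2s$. It then contains $j$, since $i<j\le n$. We now use the notation of (\ref{dec}), so $M_s=\{i\}$ and $j=i+s$. The copy at offset $0$ is a prefix of $\st{0^a\,11\,1^b}$, and the copy at offset $2s$ is a suffix of $\st{0^a\,00\,1^b}$. Hence on $[1,n+2s]$ the string $\alpha$ reads $\st{0^a\,01\,1^b}$ or $\st{0^a\,10\,1^b}$. The former contains $f$. Therefore
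\begin{equation}\label{bits}
\alpha\ \text{ reads }\ 1,0,1,1\ \text{ at the positions }\ i,\ i+s,\ i+2s,\ i+3s .
\end{equation}

\step3 \emph{If an extra window $W_k$ contains $j$ and has offset $u>2s$, then $k=i+2s$, $u=3s$ and $a=2$.}

The window contains $i+s$, $i+2s$ and $i+3s$, because $i+3s\le n+2s$. On it $\alpha+e_k$ is a copy of $f$. So exactly one pair of positions at distance $s$ in $W_k$ carries different bits of $\alpha+e_k$, namely $(u+i-s,\,u+i)$. If $k\ne i+2s$, then by (\ref{bits}) this pair is $(i+s,\,i+2s)$, contrary to $u>2s$. Thus $k=i+2s$, and $\alpha+e_k$ reads $1,0,0,1$ at the positions in (\ref{bits}). The pair is therefore $(i+2s,\,i+3s)$, which gives $u=3s$. The bits at $i$ and $i+s$ differ as well, so $i\notin W_k$. Hence $i\le3s$, that is, $a=2$.

\smallskip
Apply Step 3 to the window found in Step 2. Lemma \ref{three} gives $B(f)\le n+3s$, so the windows at offsets $0$ and $3s$ cover all of $\alpha$. By Step 1, every extra window has its offset in $[2s+1,3s]$, and so contains $j$, as $3s<j\le n$. By Step 3 it is $W_{i+2s}$. There is thus only one extra window, and $p=3$.
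\end{proof}

Together with Lemma \ref{crit}, this gives the following.

\begin{corollary}
If $f$ is bad and $d\ge B(f)$, then $Q_d(f)$ has 2-critical or 3-critical words.
\end{corollary}

\section{Proofs of the two conjectures}

We prove Conjecture \ref{c1} together with the characterization of bad strings.

\begin{theorem}\label{index}
A string $f$ is bad if and only if it has a 2-error shift, and in that case $B(f)<2|f|$.
\end{theorem}

\begin{proof}
A bad string has a 2-error shift by Lemmas \ref{crit} and \ref{link}. Conversely, suppose that $f$ has a 2-error shift, and let $r$ be the \emph{largest} one. By Lemma \ref{crit} it suffices to find critical words of length less than $2n$. If $r$ is not special, Lemma \ref{two} gives critical words of length $n+r\le2n-2$.

If $r=2s$ is special, write $f=\st{0^a1^b}$ as in (\ref{dec}). The shift $(a+b-2)s$ compares the first two bits of $0^a1^b$ with the last two, and produces no mismatch in the constant classes. It is therefore a 2-error shift, and maximality forces $a=b=2$. Lemma \ref{three} gives critical words of length $n+3s<2n$.
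\end{proof}

\begin{theorem}\label{square}
The square $ff$ of a good string $f$ is good.
\end{theorem}

\begin{proof}
By Theorem \ref{index}, it suffices to turn a 2-error shift $r$ of $ff$ into one of $f$. If $r\ge n$, then $|M_{r-n}|=|M_r(ff)|=2$.

Let $r<n$. Two positions of $ff$ at distance $r$ lie both in the first half, both in the second half, or one in each. Counting the mismatches of each kind gives
\[
2=|M_r(ff)|=2|M_r|+|M_{n-r}|.
\]
The sum $|M_r|+|M_{n-r}|$ is the Hamming distance between $f$ and its cyclic shift by $r$. It is even, because these two strings have the same number of $1$s. So $|M_r|$ is even and at most $1$. Hence $|M_r|=0$ and $|M_{n-r}|=2$.
\end{proof}

Conjecture \ref{c2} now follows as in \cite{wz}.

\begin{theorem}
If $Q_d(f)\hookrightarrow Q_d$, then $Q_d(ff)\hookrightarrow Q_d$.
\end{theorem}

\begin{proof}
If $d<2n$, then $Q_d(ff)=Q_d$. If $d\ge2n$, then $f$ is good, since otherwise Theorem \ref{index} and Lemma \ref{crit} would give $Q_d(f)\not\hookrightarrow Q_d$. By Theorem \ref{square}, $ff$ is good.
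\end{proof}

\end{document}
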